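\documentclass[a4paper,12pt]{amsart}
\usepackage[left=3.1cm,top=2.4cm,bottom=3.2cm,right=3.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label={\upshape\alph*)},ref=\alph*),leftmargin=*}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Zen}{\mathcal{Z}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\hB}{\widehat{\mathcal{B}}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\M}{\mathfrak{M}}
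\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Cl}{\mathbb{C}}
\newcommand{\Zl}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\ot}{\otimes}
\newcommand{\CAR}{\mathrm{CAR}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\id}{\mathrm{id}}

\title[Uniqueness of KMS states in two dimensions]{Uniqueness of KMS states in two-dimensional quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quantum field theory in one space dimension is shown to have at most one translation invariant locally normal KMS state at each temperature if its net of local algebras is completely rational. The dynamics is only required to be translation invariant and to have finite propagation speed. No conformal or Lorentz symmetry, mass gap, or bound on the interaction is assumed. The state, when it exists, is primary, clusters uniformly, and breaks no internal symmetry. The proof exchanges two copies of the theory on a long interval and uses a finiteness theorem for defects to bound the energy cost of the exchange.

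The result applies to all theories with the split property for wedges, among them the sinh-Gordon model, and contains the known uniqueness theorem for rational chiral conformal nets. As an application, the quasilocal observable algebra of the Ising QFT is shown to have exactly one locally normal KMS state at each temperature, and this state is determined.
\end{abstract}

\maketitle

\section{Introduction}

According to Landau's domain wall argument, two phases cannot coexist at positive temperature in one space dimension: an arbitrarily long droplet of one phase could be created inside the other at bounded energy cost. For quantum spin chains this is a theorem. Araki and Kishimoto proved that the KMS state is unique whenever the interaction across the end points of an interval is bounded in norm \cite{Araki75,Kishimoto}.

In quantum field theory, the ingredients of these proofs are missing. The local algebras are of type III, so they carry no local Gibbs states, and there is no bounded surface energy. The conclusion also needs qualification. The $U(1)$-current has a continuum of translation invariant KMS states at each temperature \cite{CLTW2}, and the free massive field has a continuum of KMS states that grow at spatial infinity (Section~\ref{sec:massive}). For a local one-dimensional model of statistical mechanics which breaks a symmetry at all temperatures, see \cite{Lucas}.

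Existence of KMS states has been studied by Buchholz and Junglas under a nuclearity assumption \cite{BJ}, and in models, see for example \cite{GJ}. The closest earlier result on uniqueness is due to Camassa, Longo, Tanimoto and Weiner \cite{CLTW1}. They proved that a completely rational \emph{conformal} net, chiral or two-dimensional, has exactly one KMS state. Their proof rests on diffeomorphism covariance and does not apply to theories with a mass scale. For the massive Ising QFT, Correa da Silva, Gro{\ss}e and Lechner proved uniqueness on an auxiliary field algebra, a $\Zl_2$-crossed product of a CAR algebra \cite{CGL}. They left open how their state is related to the KMS states of the algebra of local observables.

\medskip

In this article we prove a form of Landau's assertion that covers massive and massless theories alike:

\begin{quote}
\emph{On a completely rational net on the line, every translation invariant dynamics with finite propagation speed has at most one translation invariant locally normal KMS state at each temperature.}
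\end{quote}

Complete rationality is understood as a local version of the conditions of Kawahigashi, Longo and M\"uger \cite{KLM}: strong additivity, duality, the split property, and finiteness of the two-interval index (Definition~\ref{def:rational}). It concerns only the algebras at time zero and makes no reference to the dynamics or to a vacuum. Translation invariance of the state can be weakened to the requirement that it stay locally normal at spatial infinity. The two field theoretic examples above show that neither this requirement nor the finiteness of the index can be dropped.

Our strategy is to view two KMS states $\om_1\neq\om_2$ as a spontaneous breaking of the flip symmetry of the doubled theory by $\om_1\ot\om_2$. It is a classical principle that a symmetry cannot be broken if it can be carried out on large regions at bounded energy cost \cite{BLP,FP}. It is also known that the split property implements the flip on any interval \cite{DL}. The difficulty is that these implementers are far from unique, and nothing controls the energy they transfer as the interval grows.

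Section~\ref{sec:flip} solves this problem. The implementers lie in twisted relative commutants, which are local analogues of the twisted center of \cite{CGL}. A suitably chosen implementer acts near the end points of the interval by an endomorphism, which we call a defect. We show that a completely rational net has only finitely many irreducible defects of finite dimension (Proposition~\ref{prop:finite}). Hence the same defect occurs for infinitely many lengths of the interval, and it determines the energy transfer up to a constant (Theorem~\ref{thm:flip}). These defects are relatives of M\"uger's disorder operators \cite{Mueger1} and of the flip solitons of conformal nets \cite{LX}. Proposition~\ref{prop:finite} is an analogue of the finiteness of the number of sectors in \cite{KLM}, but it assumes no transportability.

In Section~\ref{sec:KMS} we derive the uniqueness theorem (Theorem~\ref{thm:main}) and uniform clustering (Corollary~\ref{cor:cluster}). We also obtain a phase rule for the fixed point net of a compact abelian gauge group: the temperature and the chemical potential determine the phase (Theorem~\ref{thm:gauge}).

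Section~\ref{sec:examples} contains the applications. The split property for wedges, even if it only holds above some minimal distance, implies complete rationality (Proposition~\ref{prop:wedge}). This covers the integrable models of \cite{Lechner08,AL}. For the Ising QFT we determine all locally normal KMS states of the observable algebra, which answers the question of \cite{CGL} (Theorem~\ref{thm:Ising}). For general nets we do not prove that KMS states exist, nor that they depend analytically on the temperature.

\section{The flip on completely rational nets}\label{sec:flip}

\subsection{General setup}\label{sec:setup}

We describe a theory by its algebras at time zero. In a relativistic theory, $\A(a,b)$ is the algebra of the double cone with base $(a,b)$. The symbol $\ot$ denotes the von Neumann tensor product.

\begin{definition}\label{def:system}
A local dynamical system $(\A,\tau,\alpha)$ consists of the following data.
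\begin{enumerate}
\item An isotonous family of von Neumann algebras $\A(I)$ on a separable Hilbert space $\Hil$, indexed by the bounded open intervals $I\subset\Rl$, such that algebras of disjoint intervals commute. The elements of $\bigcup_I\A(I)$ are called local, and $\gA$ is the norm closure of this union.
\item A unitarily implemented action $\tau$ of $\Rl$ on $\gA$ with $\tau_x(\A(I))=\A(I+x)$.
\item An action $\alpha$ of $\Rl$ on $\gA$ that commutes with $\tau$ and satisfies, for some $v>0$,
\[
\alpha_t(\A(a,b))\subset\A(a-v|t|,b+v|t|).
\]
On each $\A(I)$ and for $t$ in any bounded interval, $\alpha_t$ is implemented by a strongly continuous family of unitaries.
\end{enumerate}
An internal symmetry is an automorphism of $\gA$ which maps every $\A(I)$ onto itself and commutes with $\tau$ and $\alpha$.
\end{definition}

\begin{definition}\label{def:rational}
The net $\A$ is completely rational, with index $\mu<\infty$, if there is $r>0$ such that the following holds whenever $a_{i+1}-a_i\geq r$ for $i=0,1,2$.
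\begin{enumerate}
\item $\A(a_0,a_1)$ is a factor of type {\rm III}.\label{it:factor}
\item $\A(a_0,a_1)$ and $\A(a_1,a_2)$ generate $\A(a_0,a_2)$, and each is the relative commutant of the other in $\A(a_0,a_2)$.\label{it:add}
\item There is a type {\rm I} factor $\N$ with $\A(a_1,a_2)\subset\N\subset\A(a_0,a_3)$.\label{it:split}
\item The inclusion $\A(a_0,a_1)\vee\A(a_2,a_3)\subset\A(a_1,a_2)'\cap\A(a_0,a_3)$ has index $\mu$.\label{it:index}
\end{enumerate}
\end{definition}

For a non-trivial M\"obius covariant net which is completely rational in the sense of \cite{KLM}, these conditions hold with any $r$, by Haag duality on the circle. A related local notion is used in \cite{Jones} to study phases at zero temperature. Tensor products of completely rational nets are completely rational, and the index is multiplicative. In Sections~\ref{sec:flip} and~\ref{sec:KMS} we choose units of length and time such that $r=v=1$.

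\begin{definition}\label{def:KMS}
Let $\beta>0$. A state $\om$ on $\gA$ is a $\beta$-KMS state if it is locally normal, i.e.\ normal on every $\A(I)$, and if for all $A,B\in\gA$ there is a bounded continuous function on $0\leq\operatorname{Im}z\leq\beta$, analytic in the interior, with the values $\om(A\alpha_t(B))$ at $z=t$ and $\om(\alpha_t(B)A)$ at $z=t+i\beta$.

A state is homogeneous if it is $\tau$-invariant. It is tempered if all states in the weak-$^*$ closure of $\{\om\circ\tau_x:x\in\Rl\}$ are locally normal.
\end{definition}

Homogeneous locally normal states are tempered. Convex combinations of tempered states are tempered, and so is every state dominated by a multiple of a tempered one.

We recall some standard facts \cite[Section~5.3]{BR}, \cite{TW}. The GNS representation $(\pi,\Om)$ of a $\beta$-KMS state $\om$ is locally normal, and $\Om$ is separating for $\M=\pi(\gA)''$. The modular operator is $e^{-\beta H}$, where $e^{itH}\pi(A)\Om=\pi(\alpha_t(A))\Om$. The $\beta$-KMS states dominated by a multiple of $\om$ are the states $\langle\Om,Z\pi(\cdot)\Om\rangle$ with $Z\geq0$ in the center of $\M$. One calls $\om$ primary if $\M$ is a factor.

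For any $\alpha$-invariant locally normal state $\om$ and any local $A$, there are finite positive measures $\nu_A^\pm$ on $\Rl$ with
\[
\om(A^*\alpha_t(A))=\int e^{it\la}\,d\nu_A^+(\la),\qquad
\om(\alpha_t(A)A^*)=\int e^{it\la}\,d\nu_A^-(\la).
\]
The KMS condition is equivalent to
\begin{equation}\label{eq:balance}
d\nu_A^-(\la)=e^{-\beta\la}\,d\nu_A^+(\la)\qquad\text{for all local }A.
\end{equation}
This relation is preserved under weak convergence of both measures.

\subsection{Two-interval inclusions and twisted relative commutants}

We use the following facts about type III factors \cite{Longo,LR}. Homomorphisms are unital and normal. The dimension of a homomorphism is the square root of the minimal index of its range. It is at least one, additive under direct sums, and multiplicative under composition. Intertwiner spaces between endomorphisms of finite dimension are finite-dimensional. An endomorphism $\sigma$ of finite dimension is a finite direct sum of irreducible ones. It has a left inverse, i.e.\ a normal unital completely positive map $\Psi$ with
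\[
\Psi(\sigma(A)C\sigma(B))=A\Psi(C)B.
\]
It also has a conjugate endomorphism $\bar\sigma$. In particular, there are $R,\bar R$ in the factor such that
\begin{equation}\label{eq:conjugate}
\bar R^*\,\sigma\bar\sigma(A)=A\bar R^*\quad\text{for all }A,\qquad \bar R^*\sigma(R)=1.
\end{equation}

For the rest of this section, $\A$ is completely rational. For integers $1\leq p<q$ we write
\[
\A_q=\A(-q,q),\qquad \A_{p,q}=\A(-q,-p)\vee\A(p,q),\qquad \hA_{p,q}=\A_p'\cap\A_q,
\]
and we use the same notation for other nets. By the split property, $\A_{p,q}$ is naturally isomorphic to $\A(-q,-p)\ot\A(p,q)$. Definition~\ref{def:rational}~\ref{it:factor} and~\ref{it:add} give
\begin{equation}\label{eq:duality}
\A_p\vee\A_{p,q}=\A_q,\qquad \A_{p,q}'\cap\A_q=\A_p,\qquad \A_{p,q}'\cap\hA_{p,q}=\Cl1.
\end{equation}
Thus $\A_{p,q}\subset\hA_{p,q}$ is an irreducible inclusion of type III factors of index $\mu$. It has a unique normal conditional expectation $E_{p,q}$, which is faithful.

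\begin{lemma}\label{lem:basis}
Let $1\leq p\leq p'<q'\leq q$ be integers.
\begin{enumerate}
\item $E_{p,q}$ restricts to $E_{p',q'}$. We denote all these expectations by $E$.
\item There is an isometry $T\in\hA_{p',q'}$, independent of $p$ and $q$, such that $E(TT^*)=\mu^{-1}$ and
\[
C=\mu E(CT^*)\,T,\qquad C\in\hA_{p,q}.
\]
The equation $TC=\Gamma(C)T$ defines a homomorphism $\Gamma:\hA_{p,q}\to\A_{p,q}$ of dimension $\mu^{1/2}$.\label{it:T}
\item If $p\geq4$ and $|t|\leq1$, then $E\circ\alpha_t=\alpha_t\circ E$ on $\hA_{p,q}$.\label{it:cov}
\end{enumerate}
\end{lemma}

\begin{proof}
a) An element $C\in\hA_{p',q'}$ commutes with the algebras of those intervals $\pm(p,p')$ and $\pm(q',q)$ that are non-empty. So does $E_{p,q}(C)$. By Definition~\ref{def:rational}~\ref{it:add}, the relative commutant of these algebras in $\A(-q,-p)\ot\A(p,q)$ is $\A_{p',q'}$. Hence $E_{p,q}$ restricts to a conditional expectation onto $\A_{p',q'}$, and this expectation is unique.

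b) An isometry $T\in\hA_{p',q'}$ with $E(TT^*)=\mu^{-1}$ exists for any inclusion of type III factors with an expectation of index $\mu$ \cite[Section~2]{LR}. Let $e$ be the Jones projection of $\A_{p,q}\subset\hA_{p,q}$. Then $\mu T^*eT$ is a projection. The dual expectation maps $e$ to $\mu^{-1}$ and hence this projection to $1$. As it is faithful, $\mu T^*eT=1$. Therefore
\[
eC=\mu\,eCT^*eT=e\,\mu E(CT^*)T.
\]
Since $eD=0$ implies $E(DD^*)=0$ for $D\in\hA_{p,q}$, the expansion follows. The coefficient of $T$ in $\A_{p,q}$ is unique because $E(TT^*)$ is a non-zero scalar. Consequently $\Gamma(C)=\mu E(TCT^*)$ is a homomorphism. Expanding $1$ gives $\mu E(T)^*T=1$, and multiplying this by $T$ from the right gives $\mu E(T)^*\Gamma(T)=1$. So $T$ and $\mu E(T)$ solve the conjugate equations for $\Gamma$ and the inclusion map, and both have dimension $\mu^{1/2}$.

c) By finite propagation speed, $\alpha_{\pm t}$ maps $\A_{k,l}$ into $\A_{k-1,l+1}$ and $\hA_{k,l}$ into $\hA_{k-1,l+1}$. Choose $T\in\hA_{p,q}$ as in b), and consider $E'=\alpha_{-t}\circ E\circ\alpha_t$ on $\hA_{p-2,q+2}=\A_{p-2,q+2}\,T$. It is a normal unital positive $\A_{p-2,q+2}$-bimodule map with $E'(T)\in\A_{p-2,q+2}$. Hence it is a conditional expectation onto $\A_{p-2,q+2}$, and $E'=E$.
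\end{proof}

We now pass to the doubled net $\B(I)=\A(I)\ot\A(I)$, which has index $\mu^2$. Its translations, dynamics and expectations are again written $\tau$, $\alpha$ and $E$. The flip $\gamma(A\ot B)=B\ot A$ is an internal symmetry of $\B$. We consider the \emph{twisted relative commutants}
\[
\Zen_{p,q}=\{X\in\B_q\,:\,XB=\gamma(B)X\text{ for all }B\in\B_p\}.
\]
The space $\Zen_{p,q}$ is a $^*$-invariant $\hB_{p,q}$-bimodule, and products of two of its elements lie in $\hB_{p,q}$. For $p\geq2$ and $|t|\leq1$ we have $\alpha_t(\Zen_{p,q})\subset\Zen_{p-1,q+1}$.

Let $\N$ be a type I factor between $\A_p$ and $\A_q$. The selfadjoint unitary $F\in\N\ot\N$ which exchanges the two factors lies in $\Zen_{p,q}$. If $\varphi$ is a normal state on $\N$ with density matrix $D$, then
\begin{equation}\label{eq:purity}
(\varphi\ot\varphi)(F)=\Tr(D^2)>0.
\end{equation}

\begin{lemma}\label{lem:twisted}
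Let $1\leq p'<q'$. There is an isometry $X\in\Zen_{p',q'}$ with $E(XX^*)=\mu^{-2}$ such that the following holds for all $1\leq p\leq p'$ and $q\geq q'$.
\begin{enumerate}
\item Every $Y\in\Zen_{p,q}$ has the form $Y=AX$ with a unique $A\in\B_{p,q}$, namely $A=\mu^2E(YX^*)$.\label{it:expand}
\item The equation $XA=\rho(A)X$ defines an endomorphism $\rho$ of $\B_{p,q}$ of dimension $\mu^2$.\label{it:rho}
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $F\in\Zen_{p',q'}$ as above. Then $\Zen_{p,q}=\hB_{p,q}F$. Since $\Ad_F$ preserves $\B_p$ and $\B_q$, it is an automorphism of $\hB_{p,q}$. Take $T$ and $\Gamma$ from Lemma~\ref{lem:basis}~\ref{it:T} for the net $\B$, and put $X=TF$. This gives a). The endomorphism $\rho$ is the composition of the inclusion $\B_{p,q}\subset\hB_{p,q}$ with $\Ad_F$ and $\Gamma$, which have dimensions $\mu$, $1$ and $\mu$.
\end{proof}

\subsection{Finiteness of the number of defects}

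Let $\vt$ be an automorphism of $\A_{1,4}$ with $\vt(\A_{2,4})=\A_{2,4}$. By a \emph{$\vt$-defect} we mean an endomorphism of $\A_4$ of finite dimension which extends $\vt$. Its action is thus prescribed near both ends of the interval $(-4,4)$. Two defects are equivalent if they differ by an inner automorphism.

By \eqref{eq:duality}, a $\vt$-defect maps $\A_1$ into $\A_1$ and $\A_2$ into $\A_2$, and every intertwiner between two $\vt$-defects lies in $\A_1$. Since $\A_1$ is a type III factor, each of its non-zero projections is the range of an isometry in $\A_1$. Hence every $\vt$-defect is a finite direct sum of irreducible $\vt$-defects.

\begin{proposition}\label{prop:finite}
For a completely rational net and a given $\vt$, there are only finitely many equivalence classes of irreducible $\vt$-defects. Consequently, there are only finitely many classes of $\vt$-defects of any given dimension.
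\end{proposition}

\begin{proof}
Let $\sigma_1,\dots,\sigma_k$ be pairwise inequivalent irreducible $\vt$-defects, with left inverses $\Psi_1,\dots,\Psi_k$. We show that the restrictions of the $\Psi_i$ to $\hA_{1,4}$ lie in a fixed finite-dimensional space and are linearly independent.

Since $\sigma_i(\A_1)\subset\A_1$, the map $\Psi_i$ sends $\hA_{1,4}$ into itself. On this algebra it satisfies
\begin{equation}\label{eq:bimodular}
\Psi(\vt(A)C\vt(B))=A\Psi(C)B,\qquad A,B\in\A_{1,4}.
\end{equation}
Write $\hA_{1,4}=\A_{1,4}T$ as in Lemma~\ref{lem:basis}, and let $\Gamma_0$ be the restriction of $\Gamma$ to $\A_{1,4}$. A linear map $\Psi$ of $\hA_{1,4}$ satisfying \eqref{eq:bimodular} is determined by the element $S\in\A_{1,4}$ with $\Psi(T)=ST$. Applying $\Psi$ to $T\vt(A)=\Gamma_0\vt(A)T$ gives $S\Gamma_0(A)=\vt^{-1}\Gamma_0\vt(A)S$. So $S$ intertwines two fixed endomorphisms of finite dimension, and the solutions of \eqref{eq:bimodular} form a finite-dimensional space.

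For linear independence, take $X\in\Zen_{2,3}$ from Lemma~\ref{lem:twisted}, and let $\rho$ be the associated endomorphism of $\B_{1,4}$. Put $\sigma_{ij}=\sigma_i\ot\sigma_j$, $\Psi_{ij}=\Psi_i\ot\Psi_j$ and $\Theta=\vt\ot\vt$. Fix $i$ and define
\[
Y=\Psi_{ii}(X).
\]
The endomorphism $\sigma_{ii}$ commutes with $\gamma$, maps $\B_2$ into itself, and equals $\Theta$ on $\B_{1,4}$. Applying $\Psi_{ii}$ to $X\sigma_{ii}(B)$ and to $X\Theta(A)$ therefore yields
\begin{equation}\label{eq:Y}
YB=\gamma(B)Y\quad(B\in\B_2),\qquad YA=\Theta^{-1}\rho\,\Theta(A)\,Y\quad(A\in\B_{1,4}).
\end{equation}
Moreover, $Y\neq0$. Indeed, an exchange unitary $F\in\Zen_{2,3}$ can be written $F=AX$ with $A\in\B_{1,4}$. So $\Psi_{ii}(F)=\Theta^{-1}(A)Y$, and $\Psi_{ii}(F)\neq0$ by \eqref{eq:purity}, applied to a normal state composed with $\Psi_i$.

Now set $W_j=X^*\sigma_{ij}(Y)$. For $B\in\B_2$ and $A\in\B_{1,4}$, \eqref{eq:Y} gives
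\begin{align*}
W_j\,\sigma_{ij}(B)&=X^*\sigma_{ij}(\gamma(B))\,\sigma_{ij}(Y)=\gamma\sigma_{ij}\gamma(B)\,W_j=\sigma_{ji}(B)\,W_j,\\
W_j\,\sigma_{ij}(A)&=X^*\rho(\Theta(A))\,\sigma_{ij}(Y)=\Theta(A)\,W_j=\sigma_{ji}(A)\,W_j.
\end{align*}
As $\B_2$ and $\B_{1,4}$ generate $\B_4$, the operator $W_j$ intertwines $\sigma_i\ot\sigma_j$ with $\sigma_j\ot\sigma_i$. Each slice $(\id\ot\varphi)(W_j)$ by a normal functional $\varphi$ intertwines $\sigma_i$ with $\sigma_j$. Hence $W_j=0$ for $j\neq i$. On the other hand, $\Psi_{ii}(W_i)=Y^*Y\neq0$. Using the Schwarz inequality for $j=i$, we find that
\[
Y^*\,\Psi_{ij}(XX^*)\,Y=\Psi_{ij}(W_j^*W_j)
\]
is non-zero exactly when $j=i$.

Suppose that $\sum_jc_j\Psi_j=0$ on $\hA_{1,4}$. By normality, $\sum_jc_j\Psi_{ij}$ vanishes on $\hA_{1,4}\ot\hA_{1,4}=\hB_{1,4}$, which contains $XX^*$. Thus $c_i=0$. As $i$ was arbitrary, linear independence follows.
\end{proof}

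\subsection{Local flips with bounded energy cost}

To compare intervals of different lengths, we move neighborhoods of both end points to the origin. Let $\CC=\B\ot\B$, again a completely rational net. For $n\geq7$, the split property gives an isomorphism
\[
\iota_n:\CC_6\to\B_{n-6,n+6},\qquad \iota_n(A\ot B)=\tau_{-n}(A)\,\tau_n(B).
\]
It maps $\CC_j$ onto $\B_{n-j,n+j}$ for $j\leq6$. For $|t|\leq1$ it satisfies $\iota_n\circ\alpha_t=\alpha_t\circ\iota_n$ on $\CC_5$. We write $|Y|^2=Y^*Y$.

The next result replaces the bound on the surface energy of a spin chain.

\begin{theorem}\label{thm:flip}
Let $(\A,\tau,\alpha)$ be a completely rational local dynamical system. There are an infinite set $\Lambda$ of integers $n\geq7$, isometries $V_n\in\Zen_{n-4,n+4}$ and numbers $\eps_n\leq0$ such that
\begin{equation}\label{eq:cost}
\big|e^{-i\eps_nt}\alpha_t(V_n)-V_n\big|^2\leq\iota_n(b(t)),\qquad n\in\Lambda,\quad|t|\leq1.
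\end{equation}
Here $b(t)\in\CC_5$ is a bounded family of positive operators which does not depend on $n$ and tends to zero $\sigma$-weakly as $t\to0$.
\end{theorem}

\begin{proof}
\emph{Step 1: A common defect.} For $n\geq7$, take $X_n\in\Zen_{n-1,n+1}$ from Lemma~\ref{lem:twisted}. The equation
\[
X_n\,\iota_n(A)=\iota_n(\sigma_n(A))\,X_n,\qquad A\in\CC_4,
\]
defines an endomorphism $\sigma_n$ of $\CC_4$ of dimension $\mu^2$. The operator $X_n$ commutes with the observables localized outside $(-n-1,n+1)$ and intertwines the flip on $\B_{n-1}$. Therefore $\sigma_n$ equals $\id\ot\gamma$ on $\CC(-4,-1)$ and $\gamma\ot\id$ on $\CC(1,4)$. So all $\sigma_n$ are $\vt$-defects of $\CC$ for one and the same $\vt$.

By Proposition~\ref{prop:finite}, they are mutually equivalent for $n$ in an infinite set $\Lambda$. The equivalences are given by unitaries $w_n\in\CC_1$. Replacing $X_n$ by $\iota_n(w_n)X_n$ preserves the conclusions of Lemma~\ref{lem:twisted}. We may therefore assume that $\sigma_n=\sigma$ for all $n\in\Lambda$.

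\emph{Step 2: A common cocycle.} Fix $k\in\Lambda$. By Lemma~\ref{lem:twisted}~\ref{it:expand}, for $|t|\leq1$ there is a unique $u(t)\in\CC_2$ with
\[
\alpha_t(X_k)=\iota_k(u(t))\,X_k.
\]
It depends $\sigma$-weakly continuously on $t$. Uniqueness of the coefficient of $X_k$ gives $u(0)=1$ and
\begin{equation}\label{eq:cocycle}
u(t+s)=\alpha_t(u(s))\,u(t),\qquad |s|,|t|,|s+t|\leq1.
\end{equation}
In particular, $u(t)$ is left invertible. By Lemma~\ref{lem:basis}~\ref{it:cov},
\[
\iota_k(u(t)u(t)^*)=\mu^2E(\alpha_t(X_kX_k^*))=1.
\]
So $u(t)$ is unitary, and hence $^*$-strongly continuous in $t$.

\emph{Step 3: Eigenoperators.} The algebra $Z=\sigma(\CC_4)'\cap\CC_4$ is finite-dimensional and contained in $\CC_1$. For $n\in\Lambda$, let $\V_n=\iota_n(Z)X_n\subset\Zen_{n-1,n+1}$. Every $X\in\V_n$ satisfies
\begin{equation}\label{eq:intertwine}
X\iota_n(A)=\iota_n(\sigma(A))X,\qquad A\in\CC_4.
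\end{equation}
By \eqref{eq:duality}, $X^*X'$ is a scalar for $X,X'\in\V_n$. This makes $\V_n$ a finite-dimensional Hilbert space whose unit vectors are isometries. We claim that $\V_n$ is invariant under
\[
S_t(X)=\iota_n(u(t)^*)\,\alpha_t(X),\qquad|t|\leq1.
\]
For $A\in\CC_2$, put $\sigma^t(A)=\alpha_t\sigma\alpha_{-t}(A)\in\CC_5$. From \eqref{eq:intertwine} we get
\[
\alpha_t(X)\iota_n(A)=\iota_n(\sigma^t(A))\,\alpha_t(X).
\]
For $X=X_k$ this says $u(t)\sigma(A)=\sigma^t(A)u(t)$. For general $X\in\V_n$ it then shows that $S_t(X)$ satisfies \eqref{eq:intertwine} for $A\in\CC_2$. Since $S_t(X)\in\Zen_{n-2,n+2}$, we have $S_t(X)=\iota_n(z)X_n$ with $z\in\CC_2$, and $z$ commutes with $\sigma(\CC_2)$. By locality, $z$ also commutes with $\sigma(\CC_{2,4})=\CC_{2,4}$. Hence $z\in Z$, which proves the claim.

The maps $S_t$ preserve the scalar product and depend continuously on $t$. By \eqref{eq:cocycle}, they form a local one-parameter group. They therefore have a common eigenvector. We obtain isometries $L_n\in\V_n$ and real numbers $\la_n$ with
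\begin{equation}\label{eq:eigen}
\alpha_t(L_n)=e^{i\la_nt}\,\iota_n(u(t))\,L_n,\qquad|t|\leq1.
\end{equation}

\emph{Step 4: The sign of the frequency.} We have no information on $\la_n$, but passing to the conjugate defect reverses its sign. Choose $\bar\sigma$ and $R,\bar R\in\CC_4$ as in \eqref{eq:conjugate}, and put $Y_n=\iota_n(\bar R^*)L_n\in\Zen_{n-4,n+4}$. By \eqref{eq:conjugate} and \eqref{eq:intertwine},
\[
\iota_n(A)\,Y_n=Y_n\,\iota_n(\bar\sigma(A))\quad(A\in\CC_4),\qquad Y_n\,\iota_n(R)=L_n.
\]
The first relation and \eqref{eq:duality} show that $Y_nY_n^*$ is a scalar. The second gives $\|Y_n\|\geq\|R\|^{-1}$, and clearly $\|Y_n\|\leq\|\bar R\|$.

If $\la_n\leq0$, we take $V_n=L_n$ and $\eps_n=\la_n$. Then \eqref{eq:eigen} gives
\[
e^{-i\eps_nt}\alpha_t(V_n)-V_n=Y_n\,\iota_n\big(\bar\sigma(u(t)-1)R\big).
\]
If $\la_n>0$, we take the isometry $V_n=Y_n^*/\|Y_n\|$ and $\eps_n=-\la_n$. Then
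\[
e^{-i\eps_nt}\alpha_t(V_n)-V_n=\|Y_n\|^{-1}L_n^*\,\iota_n\big(u(t)^*\alpha_t(\bar R)-\bar R\big).
\]
In both cases, \eqref{eq:cost} holds with
\[
b(t)=\|\bar R\|^2\,\big|\bar\sigma(u(t)-1)R\big|^2+\|R\|^2\,\big|u(t)^*\alpha_t(\bar R)-\bar R\big|^2.\qedhere
\]
\end{proof}

\section{KMS states on completely rational nets}\label{sec:KMS}

\subsection{The uniqueness theorem}

Temperedness enters only through the following compactness property.

\begin{lemma}\label{lem:tight}
Let $\mathcal K$ be a weak-$^*$ compact set of locally normal states, and let $\N\subset\A(I)$ be a type {\rm I} factor. For every $\eta>0$ there is a projection $P$ of finite rank in $\N$ with $\varphi(1-P)\leq\eta$ for all $\varphi\in\mathcal K$. In particular, the restrictions of these states to $\N$ form a norm precompact set.
\end{lemma}

\begin{proof}
Let $P_l\nearrow1$ be projections of finite rank in $\N$. The continuous functions $\varphi\mapsto\varphi(1-P_l)$ decrease to zero on $\mathcal K$, uniformly by Dini's theorem. The last claim follows from
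\begin{equation}\label{eq:cut}
|\varphi(A)-\varphi(PAP)|\leq2\|A\|\,\varphi(1-P)^{1/2},
\end{equation}
which holds for every state $\varphi$ and projection $P$.
\end{proof}

The next lemma says that operations of bounded energy cost do not lead out of a thermal representation.

\begin{lemma}\label{lem:normal}
Let $\M$ be a von Neumann algebra with cyclic and separating unit vector $\Om$ and modular operator $e^{-\beta H}$, where $\beta>0$. Let $V_n\in\M$ be isometries and $\eps_n\leq0$, and assume that
\[
\delta(t):=\sup_n\big\|(e^{it(H-\eps_n)}-1)V_n\Om\big\|\to0\qquad\text{as }t\to0.
\]
Then every weak-$^*$ limit point of the states $\langle V_n\Om,\,\cdot\;V_n\Om\rangle$ on $\M$ is normal.
\end{lemma}

\begin{proof}
Let $\eta>0$. As $\delta\leq2$, there is $s>0$ such that $f(t)=(s/\pi)^{1/2}e^{-st^2}$ satisfies $\int f(t)\delta(t)\,dt\leq\eta$. For $z\in\Cl$, put
\[
W_n(z)=\int f(t-z)\,e^{-i\eps_n(t-z)}\,e^{itH}V_ne^{-itH}\,dt\in\M,\qquad W_n=W_n(0).
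\]
Then $\|(W_n-V_n)\Om\|\leq\eta$, and $W_n(z)$ is the entire continuation of $e^{izH}W_ne^{-izH}$. Because $\eps_n\leq0$,
\[
\|W_n(-i\beta/2)\|\leq e^{s\beta^2/4}e^{\beta\eps_n/2}\leq e^{s\beta^2/4}.
\]
With the modular conjugation $J$, we have
\[
W_n\Om=Je^{-\beta H/2}W_n^*\Om=JW_n(-i\beta/2)^*J\,\Om,
\]
and the operator on the right lies in $\M'$. Hence
\[
\|AV_n\Om\|\leq e^{s\beta^2/4}\|A\Om\|+\eta\|A\|,\qquad A\in\M.
\]
For a limit point $\psi$ and a net of projections $P_l\searrow0$, this gives $\lim_l\psi(P_l)\leq\eta^2$. Since $\eta$ was arbitrary, $\psi$ is normal.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(\A,\tau,\alpha)$ be a completely rational local dynamical system and $\beta>0$. There is at most one tempered $\beta$-KMS state, and in particular at most one homogeneous $\beta$-KMS state. A tempered $\beta$-KMS state is primary, homogeneous, and invariant under all internal symmetries.
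\end{theorem}

\begin{proof}
Let $\om_1,\om_2$ be tempered $\beta$-KMS states, with GNS data $(\pi_i,\Om_i,\M_i,H_i)$. Then $\pi=\pi_1\ot\pi_2$ is a locally normal representation of $\B$ in $\M_1\ot\M_2$. The vector $\Om=\Om_1\ot\Om_2$ has modular operator $e^{-\beta H}$, where $e^{itH}=e^{itH_1}\ot e^{itH_2}$ implements $\alpha$. For the isometries of Theorem~\ref{thm:flip} and $|t|\leq1$,
\[
\big\|(e^{it(H-\eps_n)}-1)\pi(V_n)\Om\big\|^2\leq\varphi_n(b(t)),\qquad\varphi_n:=(\om_1\ot\om_2)\circ\iota_n.
\]

Choose a type I factor $\A_5\subset\N\subset\A_6$, so that $\CC_5\subset\N^{\ot4}\subset\CC_6$. The four marginals of $\varphi_n$ on $\N^{\ot4}$ are the restrictions of $\om_i\circ\tau_{\pm n}$. Given $\eta>0$, apply Lemma~\ref{lem:tight} to the closure of the set of all translates of $\om_1$ and $\om_2$. The finite rank projection $Q=P^{\ot4}$ then satisfies $\varphi_n(1-Q)\leq4\eta$ for all $n$. By \eqref{eq:cut},
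\[
\varphi_n(b(t))\leq\|Qb(t)Q\|+4\eta^{1/2}\|b(t)\|.
\]
The first term tends to zero as $t\to0$, because $Q\N^{\ot4}Q$ is finite-dimensional. Since $\eta$ was arbitrary, the operators $\pi(V_n)$ satisfy the assumption of Lemma~\ref{lem:normal}.

Let $\psi$ be a limit point, for $n\to\infty$ in $\Lambda$, of the vector states given by $\pi(V_n)\Om$. It is normal. For local $B$ and large $n$ we have $V_n^*BV_n=\gamma(B)$. Hence
\[
\psi(\pi_1(A)\ot1)=\om_2(A),\qquad A\in\gA.
\]
We have shown that every tempered $\beta$-KMS state is normal in the GNS representation of any other one.

Now let $\om$ be a tempered $\beta$-KMS state. If it were not primary, a non-trivial central projection and its complement would give two disjoint $\beta$-KMS states dominated by multiples of $\om$. Both would be tempered, which contradicts what we just proved. So $\om$ is primary.

In particular, $\frac12(\om_1+\om_2)$ is primary. As twice this state dominates $\om_1$ and $\om_2$, it follows that $\om_1=\om_2$. Finally, translations and internal symmetries map tempered $\beta$-KMS states to tempered $\beta$-KMS states, so they leave the only one invariant.
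\end{proof}

The first part of the following corollary requires no mass gap. The second part shows that the equilibrium state can only jump as a function of the temperature if local normality is lost.

\begin{corollary}\label{cor:cluster}
Let $(\A,\tau,\alpha)$ be completely rational.
\begin{enumerate}
\item A tempered $\beta$-KMS state $\om$ clusters uniformly:
\[
\lim_{l\to\infty}\,\sup_{A,B}\,|\om(AB)-\om(A)\om(B)|=0,
\]
where $A$ and $B$ run through the local elements of norm at most one that are localized in $(-\infty,-l)$ and $(l,\infty)$, respectively.
\item Let $\beta_k\to\beta>0$, and let $\om_k$ be homogeneous $\beta_k$-KMS states all of whose weak-$^*$ limit points are locally normal. Then the homogeneous $\beta$-KMS state exists, and $\om_k$ converges to it in norm on every $\A(I)$.
\end{enumerate}
\end{corollary}

\begin{proof}
a) Take $\om_1=\om_2=\om$ in the preceding proof. Since $\om$ is homogeneous, Lemma~\ref{lem:normal} also applies to the isometries $\tau_n(V_n)$. They commute with the observables to the left of $-4$ and intertwine the flip on $\B(4,2n-4)$. Restricting a limit point to the first tensor factor gives a normal state $\psi$ on $\M_1$ with
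\[
\psi(\pi_1(AB))=\om(A)\om(B)
\]
for local $A$ to the left of $-4$ and local $B$ to the right of $4$.

Let $\M^{(l)}\subset\M_1$ be generated by the observables outside $(-l,l)$. These algebras decrease to a subalgebra of the center, hence to $\Cl1$. The normal functional $\psi-\langle\Om_1,\,\cdot\;\Om_1\rangle$ vanishes on $1$. By weak compactness of the unit ball, its norm on $\M^{(l)}$ tends to zero.

b) By Lemma~\ref{lem:tight} and the split property, every subsequence of $(\om_k)$ has a subsequence that converges in norm on every $\A(I)$. The limit is homogeneous and satisfies \eqref{eq:balance}. By Theorem~\ref{thm:main}, all these limits agree.
\end{proof}

\subsection{Fixed point nets and the chemical potential}\label{sec:gauge}

Let $G$ be a compact abelian group acting faithfully by internal symmetries $\kappa_g$, implemented by a strongly continuous unitary representation. Let $\gA^G$ be the quasilocal algebra of the fixed point net $\A(I)^G$. For a state $\om$ on $\gA^G$, we write $\om^{\rm can}$ for its extension to $\gA$ by averaging over $G$.

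By a \emph{pure phase} of $\gA^G$ we mean a homogeneous $\beta$-KMS state $\om$ which is faithful on the local algebras and satisfies
\[
\lim_{x\to\infty}\om(A\tau_x(B))=\om(A)\om(B),\qquad A,B\in\gA^G.
\]
If the algebras $\A(I)^G$ are factors for large $I$, every homogeneous primary $\beta$-KMS state is a pure phase. Part a) of the next theorem adapts the construction of the chemical potential by Araki, Haag, Kastler and Takesaki \cite{AHKT} to our setting. The new point is its converse, part b).

\begin{theorem}\label{thm:gauge}
Let $(\A,\tau,\alpha)$ be completely rational and $\beta>0$.
\begin{enumerate}
\item For every pure phase $\om$ of $\gA^G$ there is a continuous one-parameter subgroup $(g_t)$ of $G$, the chemical potential, such that $\om^{\rm can}$ is a $\beta$-KMS state for $\alpha_t\circ\kappa_{g_t}$.\label{it:extend}
\item Two pure phases with the same chemical potential coincide. In particular, there is at most one pure phase if $G$ is finite.
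\end{enumerate}
\end{theorem}

\begin{proof}
a) We say that a local element $A$ has charge $\chi\in\widehat G$ if $\kappa_g(A)=\chi(g)A$, and we form the measures $\nu^\pm_A$ with respect to $\om^{\rm can}$. If $A$ and $B$ have definite charges, locality and clustering give the weak convergence
\begin{equation}\label{eq:convolution}
\nu^\pm_{A\tau_x(B)}\to\nu^\pm_A*\nu^\pm_B\qquad\text{as }x\to\infty.
\end{equation}
Let $\chi$ be the charge of some non-zero element, and fix $S\neq0$ of charge $\bar\chi$. For $A\neq0$ of charge $\chi$, the element $A\tau_x(S)$ lies in $\gA^G$ and satisfies \eqref{eq:balance}. In the limit we get
\[
\nu_A^-*\nu_S^-=(e^{-\beta\la}\nu_A^+)*(e^{-\beta\la}\nu_S^+).
\]
All four measures are non-zero by faithfulness. Hence the two on the right are finite, and comparing total masses gives
\[
\nu^-_A(\Rl)=c(\chi)\int e^{-\beta\la}\,d\nu_A^+(\la)
\]
with a number $0<c(\chi)<\infty$ that does not depend on $A$. Replacing $A$ by $A+z\alpha_s(A)$ multiplies both measures by $|1+ze^{is\la}|^2$. Varying $z\in\Cl$ and $s\in\Rl$, we conclude that
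\begin{equation}\label{eq:charged}
d\nu_A^-(\la)=c(\chi)\,e^{-\beta\la}\,d\nu_A^+(\la).
\end{equation}

By \eqref{eq:convolution} and \eqref{eq:charged}, the charges that occur form a group on which $c$ is multiplicative. This group is $\widehat G$ because the action is faithful. By Pontryagin duality, $\chi(g_t)=c(\chi)^{-it/\beta}$ defines a continuous one-parameter subgroup of $G$. Now \eqref{eq:charged} is exactly \eqref{eq:balance} for the dynamics $\alpha_t\circ\kappa_{g_t}$. The measures are additive over components of different charge, and the elements of definite charge span a weakly dense $^*$-subalgebra of each $\A(I)$. By Kaplansky's density theorem, \eqref{eq:balance} holds for all local elements.

b) The triple $(\A,\tau,\alpha_t\circ\kappa_{g_t})$ is a completely rational local dynamical system, and $\om^{\rm can}$ is homogeneous. So Theorem~\ref{thm:main} applies.
\end{proof}

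\section{Examples from mathematical physics}\label{sec:examples}

For a chiral net on a light ray, the dynamics is $\alpha=\tau$, so every KMS state is homogeneous. Theorem~\ref{thm:main} therefore contains the uniqueness theorem of \cite{CLTW1} for completely rational chiral nets, without using diffeomorphism covariance. The $U(1)$-current net satisfies conditions \ref{it:factor}--\ref{it:split} of Definition~\ref{def:rational} and has infinitely many homogeneous $\beta$-KMS states \cite{CLTW2}. So condition \ref{it:index} cannot be omitted. We now turn to theories without conformal symmetry.

\subsection{Massive theories}\label{sec:massive}

Let $U$ be a strongly continuous unitary representation of $\Rl^2$ on $\Hil$. Let $\M$ be a type III factor with $U(x)\M U(x)^*\subset\M$ whenever $x_1\geq|x_0|$, interpreted as the algebra of the right wedge. Put $\alpha_t=\Ad_{U(t,0)}$, $\tau_a=\Ad_{U(0,a)}$, $\M(a)=\tau_a(\M)$ and
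\begin{equation}\label{eq:wedgenet}
\A(a,b)=\M(a)\cap\M(b)'.
\end{equation}
This is a local dynamical system, and $\gA$ is the quasilocal algebra generated by all double cones. The \emph{split property for wedges} holds at distance $r$ if there is a type I factor between $\M(r)$ and $\M$. The additivity and duality properties below are essentially due to M\"uger \cite{Mueger2}, who assumed the split property at all distances.

\begin{proposition}\label{prop:wedge}
If the split property for wedges holds at some distance $r$, the net \eqref{eq:wedgenet} is completely rational with index one.
\end{proposition}

\begin{proof}
Given $a_0,\dots,a_3$ as in Definition~\ref{def:rational}, choose type I factors $\M(a_i)\subset\N_i\subset\M(a_{i-1})$ for $i=1,2,3$. They are nested. So $\Hil=\Hil_0\ot\dots\ot\Hil_3$, with $\N_i$ the algebra of all bounded operators on $\Hil_i\ot\dots\ot\Hil_3$. Set $\N_0=B(\Hil)$ and $\N_4=\Cl1$. Since $\N_{i+1}\subset\M(a_i)\subset\N_i$, we have $\M(a_i)=P_i\ot\N_{i+1}$ with a type III factor $P_i$ on $\Hil_i$. Therefore
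\[
\A(a_i,a_j)=P_i\ot B(\Hil_{i+1}\ot\dots\ot\Hil_{j-1})\ot P_j',\qquad i<j.
\]
Conditions \ref{it:factor} and \ref{it:add} can be read off from this formula. For \ref{it:split}, take $\N=B(\Hil_1\ot\Hil_2)$. Both algebras in \ref{it:index} are equal to $P_0\ot P_1'\ot P_2\ot P_3'$.
\end{proof}

\begin{corollary}\label{cor:models}
Each of the following theories has at most one tempered KMS state at every temperature.
\begin{enumerate}
\item Every theory with the split property for wedges at some distance.
\item The integrable models of \cite{Lechner08,AL} with a regular scalar scattering function satisfying $S(0)=-1$, such as the sinh-Gordon model.
\item Every dynamics in the sense of Definition~\ref{def:system} on the time zero net of finitely many free massive scalar fields.
\end{enumerate}
\end{corollary}

\begin{proof}
a) follows from Proposition~\ref{prop:wedge} and Theorem~\ref{thm:main}. The wedge algebras of the models in b) satisfy the modular nuclearity condition above a minimal distance \cite{Lechner08,AL}, and those of the free field satisfy it at all distances \cite{BL}. They are type III factors, and modular nuclearity implies the split property \cite{BL}. For c), recall that complete rationality does not depend on the dynamics.
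\end{proof}

Part c) includes the $P(\phi)_2$ dynamics for any polynomial bounded from below \cite{GlimmJaffe}, regardless of the number of its vacua.

Temperedness cannot be omitted even for the free field $\phi$ of mass $m$. The function $e^{mx_1}$ is a static solution of the Klein--Gordon equation. For $c\in\Rl$, the shift $\phi\mapsto\phi+c\,e^{mx_1}$ is implemented on each double cone by a Weyl operator. It thus defines an automorphism of $\gA$ that preserves the local algebras and commutes with $\alpha$. Composing the usual quasifree KMS state with these automorphisms gives a continuum of distinct locally normal $\beta$-KMS states. A similar distinction is known for classical chains with countably many spin values \cite{Kesten}.

\subsection{The Ising QFT}

We use the description of this model in \cite[Section~4]{CGL}. Its Hilbert space is the Fermi Fock space over $\mathfrak h=L^2(\Rl,d\theta)$. The translations are the second quantizations of $e^{ip(\theta)\cdot x}$, with $p(\theta)=m(\cosh\theta,\sinh\theta)$. Let $\Phi(\xi)=a^*(\xi)+a(\xi)$. For a closed real subspace $L\subset\mathfrak h$, put $\F(L)=\{\Phi(\xi):\xi\in L\}''$. The wedge algebra is $\M=\F(K)$, where $K$ is the closure of the space of functions $\theta\mapsto\int f(x)e^{ip(\theta)\cdot x}dx$ with $f$ a real test function supported in the right wedge. It is a type III factor with separating vacuum vector, and it has the split property for wedges at all distances \cite{Lechner05}.

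The observable net is \eqref{eq:wedgenet}. The grading $\kappa=\Ad_{(-1)^N}$, with $N$ the particle number, is a non-trivial internal symmetry, and we mark even parts by a subscript. The algebra $\CAR(\mathfrak h)$ has a unique KMS state $\om_\beta$. It is primary and quasifree, with
\begin{equation}\label{eq:twopoint}
\om_\beta(\Phi(\xi)\Phi(\eta))=\langle\xi,\eta\rangle-2i\operatorname{Im}\langle\xi,n_\beta\eta\rangle,\qquad n_\beta(\theta)=\frac1{1+e^{\beta m\cosh\theta}}.
\end{equation}
By \cite[Theorem~4.1]{CGL}, the algebra $C^*(\CAR(\mathfrak h),(-1)^N)\cong\CAR(\mathfrak h)\rtimes\Zl_2$ also has a unique KMS state, the canonical extension of $\om_\beta$. This algebra is not the algebra of local observables. The next result shows that its KMS state nevertheless determines the equilibrium of the whole theory.

\begin{theorem}\label{thm:Ising}
For every $\beta>0$, the quasilocal algebra $\gA$ of the Ising QFT has exactly one locally normal $\beta$-KMS state; no temperedness is assumed. It vanishes on odd elements. On $\gA_\ev$ it is the unique locally normal state that agrees with $\om_\beta$ on $\CAR(\mathfrak h)_\ev$.
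\end{theorem}

\begin{proof}
\emph{The even observables.} The description of the even part is known \cite{BS}; we recall the form we need. Let $\perp$ refer to the real scalar product $\operatorname{Re}\langle\cdot,\cdot\rangle$, and put
\[
K(a)=e^{-iam\sinh\theta}K,\qquad K(a,b)=K(a)\cap K(b)^\perp.
\]
By twisted duality \cite{Foit}, an even operator commutes with $\F(L)$ if and only if it lies in $\F(L^\perp)$. So an even operator lies in $\A(a,b)$ if and only if it commutes with $\F(K(a)^\perp)$ and $\F(K(b))$. This gives
\begin{equation}\label{eq:even}
\A(a,b)_\ev=\F(K(a,b))_\ev.
\end{equation}
Every $\xi\in K$ is the $L^2$ boundary value of a function analytic in $-\pi<\operatorname{Im}\theta<0$, whose $L^2$ norm on each horizontal line is at most $\|\xi\|$. Moreover, $K^\perp=\{i\bar\xi:\xi\in K\}$; see \cite{BL,Lechner05}. Both $\bigcup_aK(a)$ and $\bigcup_bK(b)^\perp$ are dense in $\mathfrak h$. As $K(b)\subset K(a)$ for $a<b$, the union of the $K(a,b)$ is dense as well. Hence $\CAR(\mathfrak h)_\ev\subset\gA_\ev$. By \eqref{eq:even}, a locally normal state on $\gA_\ev$ is determined by its restriction to this subalgebra.

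\emph{Local normality of $\om_\beta$.} A function $\xi\in K(a,b)$ continues analytically to both sides of the real axis, and hence to $|\operatorname{Im}\theta|<\pi$. On the disc of radius $1/\cosh\theta$ around a real point $\theta$ we have $|\operatorname{Im}\sinh\zeta|\leq e$, so the translation factors are bounded there independently of $\theta$. The mean value inequality on this disc gives
\[
|\xi(\theta)|^2\leq C\cosh\theta\,\|\xi\|^2,\qquad\xi\in K(a,b),
\]
with $C$ depending only on $a$, $b$ and $m$. For a real orthonormal basis $(\xi_j)$ of $K(a,b)$, Bessel's inequality yields $\sum_j|\xi_j(\theta)|^2\leq2C\cosh\theta$. Therefore $\sum_j\|n_\beta^{1/2}\xi_j\|^2<\infty$.

By \eqref{eq:twopoint}, the covariance operators $S_\beta$ of $\om_\beta$ and $S_0$ of the vacuum, on the complexification of $K(a,b)$, differ by a trace class operator. The Powers--St{\o}rmer inequality \cite{PS} shows that $S_\beta^{1/2}-S_0^{1/2}$ is Hilbert--Schmidt. By Araki's criterion \cite[Theorem~1]{Araki71}, this implies that the two states are quasi-equivalent on the $C^*$-algebra generated by $\Phi(K(a,b))$.

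This holds for all $a<b$, and these $C^*$-algebras have dense union in $\CAR(\mathfrak h)$. So the GNS representation $\pi_\beta$ of $\om_\beta$ extends normally to every $\F(K(a,b))$. The extension is faithful, because the vacuum is separating for these algebras. It takes values in the factor $\pi_\beta(\CAR(\mathfrak h))''$ and is covariant under $\alpha$ and $\tau$ by normality. We obtain a homogeneous $\beta$-KMS state $\om$ on $\gA_\ev$ which is faithful on local algebras. Far translates of an even local element commute with any given $\F(K(a,b))$, so their weak limit points in the factor are scalars. Thus $\om$ is a pure phase.

\emph{Existence.} By Theorem~\ref{thm:gauge}~\ref{it:extend} with $G=\Zl_2$, the extension $\om^{\rm can}$ is a homogeneous $\beta$-KMS state on $\gA$ for the dynamics $\alpha$. It has the stated form.

\emph{Uniqueness.} The projection $P=\frac12(1+(-1)^N)$ in $\CAR(\mathfrak h)\rtimes\Zl_2$ is invariant under the dynamics. It is full, since $1-P=\Phi(\xi)P\Phi(\xi)$ for a unit vector $\xi$, and its corner is isomorphic to $\CAR(\mathfrak h)_\ev$. A KMS state on a full invariant corner of a unital $C^*$-dynamical system extends to a positive KMS functional on the whole algebra \cite[Theorem~3.2]{LN}. By the result of \cite{CGL} quoted above, $\CAR(\mathfrak h)_\ev$ therefore has only one $\beta$-KMS state.

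Let $\varphi$ be any locally normal $\beta$-KMS state on $\gA$. It agrees with $\om$ on $\CAR(\mathfrak h)_\ev$, and hence on $\gA_\ev$. Consequently
\[
\varphi\leq\varphi+\varphi\circ\kappa=2\,\om^{\rm can}.
\]
So $\varphi$ is tempered, and $\varphi=\om^{\rm can}$ by Corollary~\ref{cor:models}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AL} S.~Alazzawi and G.~Lechner, \emph{Inverse scattering and local observable algebras in integrable quantum field theories}, Commun. Math. Phys. \textbf{354} (2017), 913--956.

\bibitem{Araki71} H.~Araki, \emph{On quasifree states of CAR and Bogoliubov automorphisms}, Publ. RIMS \textbf{6} (1970/71), 385--442.

\bibitem{Araki75} H.~Araki, \emph{On uniqueness of KMS states of one-dimensional quantum lattice systems}, Commun. Math. Phys. \textbf{44} (1975), 1--7.

\bibitem{AHKT} H.~Araki, R.~Haag, D.~Kastler and M.~Takesaki, \emph{Extension of KMS states and chemical potential}, Commun. Math. Phys. \textbf{53} (1977), 97--134.

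\bibitem{BR} O.~Bratteli and D.~W.~Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed., Springer, 1997.

\bibitem{BLP} J.~Bricmont, J.~L.~Lebowitz and C.-E.~Pfister, \emph{On the equivalence of boundary conditions}, J. Stat. Phys. \textbf{21} (1979), 573--582.

\bibitem{BJ} D.~Buchholz and P.~Junglas, \emph{On the existence of equilibrium states in local quantum field theory}, Commun. Math. Phys. \textbf{121} (1989), 255--270.

\bibitem{BL} D.~Buchholz and G.~Lechner, \emph{Modular nuclearity and localization}, Ann. Henri Poincar\'e \textbf{5} (2004), 1065--1080.

\bibitem{BS} D.~Buchholz and S.~J.~Summers, \emph{String- and brane-localized causal fields in a strongly nonlocal model}, J. Phys. A \textbf{40} (2007), 2147--2163.

\bibitem{CLTW1} P.~Camassa, R.~Longo, Y.~Tanimoto and M.~Weiner, \emph{Thermal states in conformal QFT. I}, Commun. Math. Phys. \textbf{309} (2012), 703--735.

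\bibitem{CLTW2} P.~Camassa, R.~Longo, Y.~Tanimoto and M.~Weiner, \emph{Thermal states in conformal QFT. II}, Commun. Math. Phys. \textbf{315} (2012), 771--802.

\bibitem{CGL} R.~Correa da Silva, J.~Gro{\ss}e and G.~Lechner, \emph{KMS states on $\Zl_2$-crossed products and twisted KMS functionals}, arXiv:2402.15574.

\bibitem{DL} C.~D'Antoni and R.~Longo, \emph{Interpolation by type I factors and the flip automorphism}, J. Funct. Anal. \textbf{51} (1983), 361--371.

\bibitem{Foit} J.~J.~Foit, \emph{Abstract twisted duality for quantum free Fermi fields}, Publ. RIMS \textbf{19} (1983), 729--741.

\bibitem{FP} J.~Fr\"ohlich and C.-E.~Pfister, \emph{On the absence of spontaneous symmetry breaking and of crystalline ordering in two-dimensional systems}, Commun. Math. Phys. \textbf{81} (1981), 277--298.

\bibitem{GJ} C.~G\'erard and C.~J\"akel, \emph{Thermal quantum fields without cut-offs in 1+1 space-time dimensions}, arXiv:math-ph/0403048.

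\bibitem{GlimmJaffe} J.~Glimm and A.~Jaffe, \emph{Quantum field theory models}, in: Statistical Mechanics and Quantum Field Theory (Les Houches 1970), Gordon and Breach, 1971.

\bibitem{Jones} C.~Jones, \emph{The generalized Landau paradigm for quasi-local algebras}, arXiv:2612.31353.

\bibitem{KLM} Y.~Kawahigashi, R.~Longo and M.~M\"uger, \emph{Multi-interval subfactors and modularity of representations in conformal field theory}, Commun. Math. Phys. \textbf{219} (2001), 631--669.

\bibitem{Kesten} H.~Kesten, \emph{Existence and uniqueness of countable one-dimensional Markov random fields}, Ann. Probab. \textbf{4} (1976), 557--569.

\bibitem{Kishimoto} A.~Kishimoto, \emph{On uniqueness of KMS states of one-dimensional quantum lattice systems}, Commun. Math. Phys. \textbf{47} (1976), 167--170.

\bibitem{LN} M.~Laca and S.~Neshveyev, \emph{KMS states of quasi-free dynamics on Pimsner algebras}, J. Funct. Anal. \textbf{211} (2004), 457--482.

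\bibitem{Lechner05} G.~Lechner, \emph{On the existence of local observables in theories with a factorizing S-matrix}, J. Phys. A \textbf{38} (2005), 3045--3056.

\bibitem{Lechner08} G.~Lechner, \emph{Construction of quantum field theories with factorizing S-matrices}, Commun. Math. Phys. \textbf{277} (2008), 821--860.

\bibitem{Longo} R.~Longo, \emph{Index of subfactors and statistics of quantum fields. II}, Commun. Math. Phys. \textbf{130} (1990), 285--309.

\bibitem{LR} R.~Longo and K.-H.~Rehren, \emph{Nets of subfactors}, Rev. Math. Phys. \textbf{7} (1995), 567--597.

\bibitem{LX} R.~Longo and F.~Xu, \emph{Topological sectors and a dichotomy in conformal field theory}, Commun. Math. Phys. \textbf{251} (2004), 321--364.

\bibitem{Lucas} A.~Lucas, \emph{Spontaneous symmetry breaking at any temperature in a local one-dimensional model}, arXiv:2610.07693.

\bibitem{Mueger1} M.~M\"uger, \emph{Quantum double actions on operator algebras and orbifold quantum field theories}, Commun. Math. Phys. \textbf{191} (1998), 137--181.

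\bibitem{Mueger2} M.~M\"uger, \emph{Superselection structure of massive quantum field theories in 1+1 dimensions}, Rev. Math. Phys. \textbf{10} (1998), 1147--1170.

\bibitem{PS} R.~T.~Powers and E.~St{\o}rmer, \emph{Free states of the canonical anticommutation relations}, Commun. Math. Phys. \textbf{16} (1970), 1--33.

\bibitem{TW} M.~Takesaki and M.~Winnink, \emph{Local normality in quantum statistical mechanics}, Commun. Math. Phys. \textbf{30} (1973), 129--152.

\end{thebibliography}

\end{document}
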